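\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Radiation of the $X$-boson by a point charge in arbitrary motion: a universal Larmor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We study the emission of $X$-bosons, that is, massive vector bosons kinetically mixed with the photon, by a classical point charge on an arbitrary smooth trajectory that is accelerated for a finite time. We obtain an exact Larmor formula, in which an integrable kernel acts on a correlation of the acceleration between pairs of points of the worldline. From it we prove that the energy emitted as $X$-bosons is at most $25\,\varepsilon^2$ times the energy emitted as photons, where $\varepsilon$ is the effective mixing. This holds for every such trajectory, every boson mass and every inertial frame. We also prove that the optimal constant is exactly $1$ for motions that stay below a fixed speed in some frame. That speed is independent of the mass and of the trajectory. Whether the constant $1$ holds for all motions is left open.
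\end{abstract}

\maketitle

\section{Introduction}

A massive Abelian boson that mixes with the photon \cite{Holdom} is one of the simplest carriers of a fifth force, and a possible link between ordinary and dark matter \cite{Caputo}. The anomaly reported in a decay of Beryllium-$8$ \cite{Kras} led to the proposal of such a particle, the $X$-boson, with a mass near $17$ MeV \cite{Feng}. Nothing below depends on this value. The model is
\be\label{Lag}
{\cal L}=-\frac14F_{\mu\nu}^2-\frac14X_{\mu\nu}^2+\frac{\chi}{2}X_{\mu\nu}F^{\mu\nu}+\frac12m_X^2X_\mu^2-J_\mu A^\mu-K_\mu X^\mu ,
\ee
with $|\chi|<1$. For a single particle of charge $Q$ we have $K^\mu=\chi_\Psi J^\mu$, where $\chi_\Psi$ measures its direct coupling to the $X$-boson. We define
\be
m=\frac{m_X}{\sqrt{1-\chi^2}}\,,\qquad \varepsilon=\frac{\chi+\chi_\Psi}{\sqrt{1-\chi^2}}\,.
\ee

Neves, Labre and Abreu \cite{NLA} developed the classical electrodynamics of Eq.~(\ref{Lag}). They reduced the potential of a point charge to a quadrature and evaluated the fields for uniform motion. A uniformly moving charge does not radiate, so the emission of $X$-bosons remained untreated.

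For photons, the emission is given by the local Larmor formula. For a massive field it depends on the whole history of the charge. The retarded field and the self-force, with their Bessel tails, go back to Bhabha \cite{Bhabha}. Such tails were studied further for massive scalars \cite{Yaremko,Iso} and in Bopp--Podolsky electrodynamics \cite{GPT}. Iso and Zhang \cite{Iso} showed that, for a massive scalar, the self-force has no convergent derivative expansion. The emission of massive vectors is known in the multipole approximation \cite{KKF} and for particular motions: uniform acceleration \cite{CCCM}, synchrotrons and undulators \cite{Tuchin,Yin}, and a sudden kick \cite{Jora}. We know of no earlier bound of this emission by the photon emission that holds for all trajectories.

Such a bound does not follow from the smaller phase space of a massive particle, because the $X$-boson has an additional polarization. A spherical charge distribution that pulsates radially emits longitudinal $X$-bosons and no photons at all. Any bound must therefore use the fact that the source is a single timelike curve.

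In this work the worldline is any smooth timelike curve whose acceleration vanishes outside a bounded interval. Let $E_X$ and $E_\gamma$ be the total energies emitted as $X$-bosons and as photons. We obtain three results. The first is an exact Larmor formula for the $X$-boson, Eq.~(\ref{Larmor}). The second, which is the main one, is that for every $m>0$ and in every inertial frame
\be\label{main}
E_X\le 25\,\varepsilon^2E_\gamma .
\ee
The third is that there is an absolute constant $\beta_0>0$ with the following property. If the speed never exceeds $\beta_0$ in some inertial frame, then for every $m>0$ and in every inertial frame
\be\label{sharp}
E_X\le \varepsilon^2E_\gamma ,
\ee
and the constant in this inequality cannot be lowered.

The paper is organized as follows. Section II collects the known expressions for the field and the radiated momentum. Section III develops a calculus for the chords of the worldline, which gives the Larmor formula in section IV. Eqs.~(\ref{main}) and (\ref{sharp}) are proved in sections V and VI. The last section contains the conclusions.

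\section{Field equations and radiated momentum}

We use Heaviside units, $\hbar=c=1$ and the signature $(+,-,-,-)$. The worldline $z(\tau)$ has four-velocity $u$ and four-acceleration $a$, with $|a|^2=-a\cdot a$. Its initial and final velocities are $u_{\rm in}$ and $u_{\rm out}$. As in Ref.~\cite{NLA}, the fields $\hat A=A-\chi X$ and $\hat X=\sqrt{1-\chi^2}\,X$ diagonalize Eq.~(\ref{Lag}). In the Lorenz gauge for $\hat A$,
\be
\Box\hat A^\mu=J^\mu,\qquad (\Box+m^2)\hat X^\mu=\varepsilon J^\mu,\qquad J^\mu(x)=Q\int u^\mu\,\delta^4(x-z)\,d\tau .
\ee
With $s=\sqrt{R^2}$, the commutator function is \cite{IZ}
\be\label{PJ}
{\cal D}_m(R)=i\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2-m^2)\,{\rm sgn}(k^0)\,e^{-ik\cdot R}
={\rm sgn}(R^0)\left[\frac{\delta(R^2)}{2\pi}-\Theta(R^2)\,\frac{mJ_1(ms)}{4\pi s}\right].
\ee
Its part with $R^0>0$ is the retarded Green function.\footnote{The Bessel term has the opposite sign in Ref.~\cite{NLA}. The sign in Eq.~(\ref{PJ}) is the one that gives the Yukawa potential for a charge at rest. We do not use the solutions written there.}

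The four-momentum carried away by $\hat X$ is given by the standard expression for a conserved classical current \cite{IZ},
\be\label{PX}
P_X^\mu=\varepsilon^2Q^2\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2-m^2)\,\Theta(k^0)\,k^\mu\,(-j\cdot j^*),\qquad
j^\mu(k)=i\int e^{ik\cdot z}\,\frac{d}{d\tau}\!\left(\frac{u^\mu}{k\cdot u}\right)d\tau .
\ee
Here $j$ is the Fourier transform of $J/Q$, after one integration by parts. The photons carry the Larmor momentum $P_\gamma^\mu=(Q^2/6\pi)\int|a|^2u^\mu d\tau$.

Let us fix a future null vector $n$ and write
\be\label{defL}
n\cdot P_X=\frac{\varepsilon^2Q^2}{4\pi}\,\Pi(m),\qquad
n\cdot P_\gamma=\frac{Q^2}{4\pi}\,\frac{2L}{3},\qquad L=\int|a|^2\,n\cdot u\,d\tau .
\ee
The energy in any frame is the average of $n\cdot P$ over the vectors $n=(1,\hat{\bf n})$ of that frame. It is therefore enough to compare $\Pi(m)$ with $2L/3$ for every $n$.

On a given worldline $k\cdot u$ is bounded below by a positive multiple of $k^0$. Repeated integration by parts then shows that $j$ decreases faster than any power of $k^0$. Hence $\Pi$ is continuous for $m>0$, and $\Pi(m)\to0$ as $m\to\infty$.

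\section{The chords of the worldline}

For $\tau'<\tau$ we consider the chord
\be
R=z(\tau)-z(\tau'),\qquad s=\sqrt{R^2},\qquad w=R/s .
\ee
The invariant length $s$ is also used as a variable in the tail integrals of Refs.~\cite{Iso,GPT}. A prime will mark quantities at the earlier end. We have
\be
\alpha=w\cdot u=\frac{\partial s}{\partial\tau}\ge1,\qquad \alpha'=w\cdot u'=-\frac{\partial s}{\partial\tau'}\ge1 .
\ee
Thus $\tau-\tau'\le s$, and either end together with $s$ determines the other end.

Let us define
\be
U=\frac{u}{\alpha}=w+V,\qquad b=\frac{a-(w\cdot a)\,U}{\alpha^2},\qquad e=w-\frac{n}{n\cdot w},
\ee
and likewise $U'$, $V'$ and $b'$. The vectors $V$, $b$ and $e$ are orthogonal to $w$. For such vectors we use the Euclidean product $(V,V')=-V\cdot V'$. In the rest frame of the chord, $V$ is the ordinary velocity, $b$ is the ordinary acceleration and $e$ is a unit vector. We need the scalars
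\begin{align}
&p=(V,V),\quad p'=(V',V'),\quad c=(V,V'),\quad \nu=(e,V),\quad \nu'=(e,V'),\nonumber\\
&\xi=(b,V'),\quad \xi'=(b',V),\quad \theta=1+\nu=\frac{n\cdot U}{n\cdot w},\quad \theta'=1+\nu' .
\end{align}
Notice that $U\cdot U'=1-c$ and $U^2=1-p=\alpha^{-2}$.

Along a family of chords with fixed $s$ we have $\alpha\,d\tau=\alpha'd\tau'=:d\lambda$. For a function $f$ of the chord we put
\be\label{aver}
\av{f}=\int_{s\ {\rm fixed}}(n\cdot w)\,f\,d\lambda .
\ee
This is a function of $s$. In particular,
\be\label{weights}
\av{\theta f}=\int f\;n\cdot u\,d\tau,\qquad \av{\theta'f}=\int f\;n\cdot u'\,d\tau' .
\ee
We apply Eq.~(\ref{aver}) only to functions that vanish when the chord lies along the initial or final straight part of the worldline. The range of integration is then bounded.

The derivatives $D=\alpha^{-1}\partial_\tau$ and $D'=-\alpha'^{-1}\partial_{\tau'}$ obey $Ds=D's=1$. Direct differentiation gives $D\alpha'=-c\alpha'/s$, $D'\alpha=-c\alpha/s$ and
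\begin{align}
&Dw=\frac Vs,\qquad DU=b+\frac{pU}{s},\qquad DU'=\frac{cU'}{s},\qquad Db'=\frac{2c\,b'+\xi'U'}{s},\nonumber\\
&D'w=\frac{V'}s,\qquad D'U'=-b'+\frac{p'U'}{s},\qquad D'U=\frac{cU}{s}.\label{rules}
\end{align}
For $Db'$ we used $V\cdot a'=-\alpha'^2\xi'-c\,w\cdot a'$. Taking scalar products, we find
\begin{align}
Dc&=\xi-\frac{(1-c)(p+c)}{s}, & D'c&=-\xi'-\frac{(1-c)(p'+c)}{s},\nonumber\\
Dp'&=-\frac{2c(1-p')}{s}, & D\xi'&=(b,b')+\frac{(3c-1+p)\,\xi'}{s}.\label{scal}
\end{align}

We also have $d\lambda\,ds=\alpha\alpha'd\tau\,d\tau'$ and $D\ln(\alpha'\,n\cdot w)=(\nu-c)/s$. Multiplying $\av f$ by a test function of $s$ and integrating by parts in $\tau$, or in $\tau'$, we obtain
\be\label{transport}
\frac{d}{ds}\av f=\av{{\cal T}f}=\av{{\cal T}'f},\qquad
{\cal T}=D+\frac{\nu-c}{s},\qquad {\cal T}'=D'+\frac{\nu'-c}{s}.
\ee
Eqs.~(\ref{rules}) imply ${\cal T}\theta'={\cal T}'\theta=0$.

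The radiation will be expressed through the two functions
\be\label{defC}
\Delta(s)=\av{(1-c)-\theta}=-\av{c+\nu},\qquad C(s)=\frac{d}{ds}\left(\frac{d\Delta}{ds}+\frac{\Delta}{s}\right).
\ee
Using ${\cal T}'$ for the first derivative gives $d\Delta/ds=\av{\xi'+(1-c)(p'+\nu')/s}$. By Eq.~(\ref{weights}), $\av{\nu-\nu'}=\int d(n\cdot R)=s\,n\cdot(u_{\rm out}-u_{\rm in})$. Hence
\be\label{first}
\frac{d\Delta}{ds}+\frac\Delta s=\av{\xi'+\frac{p'(1-c)-c\,\theta'}{s}}-n\cdot(u_{\rm out}-u_{\rm in}).
\ee
Using ${\cal T}$ for the second derivative gives
\be
C=\av{(b,b')+\frac{(2c-1+p+\nu)\,\xi'-(1+p'+\nu')\,\xi}{s}+\frac{Y_0}{s^2}},
\ee
where
\be
Y_0=c\,\theta'+(1-c)\left[p'(p+\nu-1)-2c(1-p')+\theta'(p+c)\right].
\ee
To this we add $1/s$ times the identity
\be
0=\av{({\cal T}-{\cal T}')\left(c-\tfrac12c^2\right)}
=\av{(1-c)(\xi+\xi')+\frac{(\nu-\nu')(c-\frac12c^2)-(1-c)^2(p-p')}{s}} .
\ee
With $g=c+p+\nu$, $g'=c+p'+\nu'$ and $\bar\nu=(\nu+\nu')/2$, the result is
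\be\label{C}
C(s)=\av{(b,b')+\frac{g\,\xi'-g'\xi}{s}+\frac{Y}{s^2}},\qquad
Y=c^2(c+\bar\nu)+(1-c)(gg'-\nu\nu').
\ee

The first term correlates the accelerations at the two ends of the chord. The other terms are at least cubic in $V,V',b,b'$. For a given worldline $V$ and $V'$ are $O(s)$ as $s\to0$, and so $C(s)\to L$ in that limit. For large $s$ the range of integration is $O(s)$, while $b$ and $b'$ are nonzero only on a bounded range. Hence $C(s)=O(1/s)$, and $C$ is bounded.

\section{The Larmor formula for the $X$-boson}

In the dipole approximation, the mass multiplies the emission at frequency $m\omega$ by the known factor \cite{KKF}
\be
\Lambda(\omega)=\Theta(\omega-1)\left(1+\frac1{2\omega^2}\right)\sqrt{1-\frac1{\omega^2}}\, .
\ee
For $\omega>1$ we have $1-\Lambda^2=\frac34\omega^{-4}+\frac14\omega^{-6}$. Therefore, for all $\omega>0$,
\be\label{Lambda}
\tfrac38\min(1,\omega^{-4})\le1-\Lambda(\omega)\le\min(1,\omega^{-4}).
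\ee
We define the kernel
\be\label{G}
G(x)=\frac4{3\pi}\int_0^\infty[1-\Lambda(\omega)]\cos\omega x\,d\omega
=-\frac4{3\pi}\,{\rm Re}\int_\Gamma\Lambda(\omega)\,e^{i\omega x}d\omega .
\ee
The second form holds for $x>0$. It follows by rotating the part $\omega>1$ of the contour onto the ray $\Gamma$ given by $\omega=1+it$, $t\geq0$. The remaining terms add up to $i/x$, which has no real part.

Since $\int_0^\infty(1-\Lambda)\,d\omega=3\pi/8$, the first form gives $|G|\le G(0)=1/2$. On $\Gamma$,
\be
|\Lambda|^2=\frac{t\sqrt{4+t^2}\,(\frac94+t^2+t^4)}{(1+t^2)^3}\le\frac92\,t ,
\ee
so the second form gives $|G(x)|\le\sqrt{2/\pi}\,x^{-3/2}$. Integrating the smaller of these two bounds, and then using Fourier inversion, we obtain
\be\label{Gint}
\int_0^\infty|G|\,dx\le 3\pi^{-1/3},\qquad \int_0^\infty G\,dx=\frac23 .
\ee
The two forms also show that $dG/dx=O((1+x)^{-3/2})$. Finally, an integration by parts on $\Gamma$ gives
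\be\label{ODE}
x\frac{d^2G}{dx^2}-\frac{dG}{dx}=-\frac2\pi\,{\rm Im}\int_\Gamma\frac{2\omega^2-1}{\sqrt{\omega^2-1}}\,e^{i\omega x}d\omega=J_2(x).
\ee
The last step is the standard representation of the Hankel function $H_2^{(1)}$, with $\omega=\cosh t$ \cite{DLMF}.

Let us now compute $\Pi$. The singularities of ${\cal D}_m$ on the light cone can be avoided by averaging over the mass. Let $\varrho(m)$ be smooth, with compact support in $m>0$, and such that
\be\label{moments}
\int\varrho\,dm=\int\varrho\,m\,dm=\int\varrho\,m^2dm=0 .
\ee
The function
\be
\varphi(s)=\frac1s\int\varrho(m)\,m^2J_2(ms)\,dm
\ee
decreases faster than any power of $s$. By Eq.~(\ref{moments}), $\int_0^\infty\varphi\,ds=\int_0^\infty s\varphi\,ds=0$. Moreover, $\int\varrho\,{\cal D}_m\,dm$ has neither a delta function nor a jump on the light cone. It is locally Lipschitz, and inside the future cone its gradient is $w^\mu\varphi(s)/4\pi$.

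We replace $j$ by $\int\vartheta(\tau/\tau_c)\,u\,e^{ik\cdot z}d\tau$, where $\vartheta$ is smooth, has compact support and equals $1$ near the origin. On the mass shells selected by $\varrho$, this changes $j$ by $O((\tau_ck^0)^{-N})$ for every $N$. After symmetrizing Eq.~(\ref{PX}) under $k\to-k$, Eq.~(\ref{PJ}) gives
\be\label{pos}
\int\varrho\,\Pi\,dm=-\lim_{\tau_c\to\infty}\iint_{\tau'<\tau}\vartheta(\tau/\tau_c)\,\vartheta(\tau'/\tau_c)\,(n\cdot w)(u\cdot u')\,\varphi(s)\,d\tau\,d\tau' .
\ee
To justify this step one may smear the current in space-time. The smearing is then removed by dominated convergence, since the kernel is locally bounded and is continuous at timelike separation.

In Eq.~(\ref{pos}) we write $u\cdot u'\,d\tau\,d\tau'=[\theta-(c+\nu)]\,d\lambda\,ds$. Because $\int\varphi\,ds=0$, the term with $\theta$ equals
\be
\int d\tau\;n\cdot u\;\vartheta(\tau/\tau_c)\int_0^\infty\varphi(s)\left[\vartheta(\tau'/\tau_c)-\vartheta(\tau/\tau_c)\right]ds .
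\ee
The region $s>\sqrt{\tau_c}$ is negligible. Outside it, the bracket vanishes unless $|\tau|$ is of order $\tau_c$, and then $\tau'=\tau-s$. In the Taylor expansion of the bracket, the first order drops out because $\int s\varphi\,ds=0$. The remainder contributes $O(1/\tau_c)$. We conclude that
\be\label{avg}
\int\varrho\,\Pi\,dm=-\int_0^\infty\varphi\,\Delta\,ds .
\ee

Next, let $\psi(s)=\int\varrho(m)\,m\,G(ms)\,dm$. It vanishes at $s=0$ by Eq.~(\ref{moments}). It decreases rapidly together with its derivative, as one sees from the second form of Eq.~(\ref{G}) by integrating by parts in $m$. Eq.~(\ref{ODE}) says that $\varphi=s\,\frac{d}{ds}\big(s^{-1}\frac{d\psi}{ds}\big)$. Two integrations by parts, whose boundary terms vanish, give
\be
\int_0^\infty\varphi\,\Delta\,ds=\int_0^\infty\psi\,C\,ds=\int\varrho\,M\,dm,\qquad M(m):=m\int_0^\infty G(ms)\,C(s)\,ds .
\ee
Thus the continuous function $\Pi+M$ is annihilated by every $\varrho$ obeying Eq.~(\ref{moments}). It is therefore a polynomial in $m$ of degree at most two. As $m\to\infty$ we have $\Pi\to0$, and $M\to2L/3$ by Eq.~(\ref{Gint}). The polynomial is then the constant $2L/3$, and we arrive at
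\be\label{Larmor}
\boxed{\;n\cdot P_X=\varepsilon^2\left[\,n\cdot P_\gamma-\frac{Q^2m}{4\pi}\int_0^\infty G(ms)\,C(s)\,ds\right]}
\ee
with $C$ given by Eq.~(\ref{C}). This is the Larmor formula for the $X$-boson.

Since $C(s)\to0$ at infinity, $M\to0$ as $m\to0$. Hence $P_X\to\varepsilon^2P_\gamma$, and no constant smaller than $1$ is possible in Eq.~(\ref{main}) or Eq.~(\ref{sharp}).

\section{The universal bound}

By Eq.~(\ref{Gint}), it remains to bound $C(s)$ by a multiple of $L$. We first need an inequality of Hardy type, which controls the velocities $V$ and $V'$ by the acceleration.

Write $v=|V|=\tanh\eta$ and $v'=|V'|=\tanh\eta'$. The rapidities $\eta$ and $\eta'$ are the distances from $w$ to $u$ and to $u'$ in the hyperbolic space of velocities. We put
\be
\zeta=\tanh\frac{\eta+\eta'}2,\qquad \ell=\int_{\tau'}^\tau|a|\,d\tau'',\qquad \kappa=\frac{1+\sqrt2}4 .
\ee
The concavity and monotonicity of $\tanh$ give
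\be\label{zeta}
\frac{v+v'}2\le\zeta,\qquad vv'\le\zeta^2,\qquad \max(v,v')\le\frac{2\zeta}{1+\zeta^2}.
\ee

Between the two ends of the chord, the four-velocity describes a curve of length $\ell$. This curve lies in the set of velocities whose distances to $u$ and $u'$ add up to at most $\ell$. That set is convex, because distance functions are convex in hyperbolic space. It is then also convex in the ball of ordinary three-velocities, which is the Klein model. The three-velocity of the chord is a time average of those of the particle, so $w$ belongs to the same set. Hence $\eta+\eta'\le\ell$. Using the elementary inequality
\be\label{elem}
\frac{1+x}{1+x^2}\le2\kappa\qquad(x\ge0)
\ee
at $x=e^{-\ell/2}$, we obtain $\zeta\le\tanh(\ell/2)\le2\kappa\,(1-e^{-\ell/2})$.

Now $|d\ln(n\cdot u)/d\tau|\le|a|$. Therefore
\be
2\,(1-e^{-\ell/2})\sqrt{n\cdot u(\tau)}\le\int_{\tau'}^\tau|a|\sqrt{n\cdot u}\;d\tau'' .
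\ee
The Cauchy--Schwarz inequality and $\tau-\tau'\le s$ give $\zeta^2\,n\cdot u(\tau)\le\kappa^2s\int_{\tau-s}^\tau|a|^2\,n\cdot u\,d\tau''$. We integrate over $\tau$ with Eq.~(\ref{weights}), and argue in the same way at the other end. The result is
\be\label{Hardy}
\av{\theta\zeta^2}\le\kappa^2s^2L,\qquad \av{\theta'\zeta^2}\le\kappa^2s^2L .
\ee
We also have $\av{\theta|a|^2}=\av{\theta'|a'|^2}=L$. We can now estimate the three terms of Eq.~(\ref{C}).

{\it The first term.} From the definition of $b$,
\be
|b|^2=\alpha^{-4}\left[|a|^2-(w\cdot a)^2/\alpha^2\right]\le(1-p)^2|a|^2 .
\ee
Since $\theta\ge1-v$, we have $(1-p)^2/\theta\le(1-v)(1+v)^2\le32/27$. The same holds at the other end, and so
\be\label{T1}
\av{|(b,b')|}\le\frac{32}{27}\,L .
\ee

{\it The second term.} Let $l=|V+e|$ and $l'=|V'+e|$, so that $2\theta=l^2+1-p$. Since $g'=(V',V+e+V')$, we have $|g'\xi|\le v'^2(l+1)(1-p)|a|$. By Eqs.~(\ref{elem}) and (\ref{zeta}),
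\be
\frac{(l+1)(1-p)}{\theta}=\frac{2(l+1)(1-p)}{l^2+1-p}\le\frac{2(l+1)}{l^2+1}\le4\kappa,\qquad
v'^2\le\frac{4\zeta^2}{(1+\zeta^2)^2}\le\frac{3\sqrt3}4\,\zeta .
\ee
Thus $|g'\xi|\le3\sqrt3\,\kappa\,\theta\zeta|a|$, and similarly $|g\xi'|\le3\sqrt3\,\kappa\,\theta'\zeta|a'|$. The Cauchy--Schwarz inequality and Eq.~(\ref{Hardy}) give
\be\label{T2}
\frac1s\av{|g\xi'-g'\xi|}\le6\sqrt3\,\kappa^2L .
\ee

{\it The third term.} Let $y=|V+V'|/2\le\zeta$ and $\sigma=1+\bar\nu=(\theta+\theta')/2$. Using $4y^2=p+p'+2c$ and $l^2-l'^2=p-p'+2(\nu-\nu')$, we can write
\be\label{Ysplit}
Y=c^2(c+\bar\nu)+4y^2(1-c)(\bar\nu+y^2)-\tfrac14(1-c)(p-p')(l^2-l'^2).
\ee
Since $|\bar\nu|\le y$ and $p,p'<1$,
\be
0\le1-c\le2(1-y^2)\le2(1+y)\sigma,\qquad |\bar\nu+y^2|\le y\sigma,\qquad l^2+l'^2\le4\sigma .
\ee
It follows that $|c+\bar\nu|=|\sigma-(1-c)|\le(1+2y)\sigma$. By Eq.~(\ref{zeta}), $c^2\le\zeta^4$ and
\be
(1-c)|p-p'|\le(1+vv')\,|v-v'|\,(v+v')\le\max(v,v')\,(v+v')\le\frac{4\zeta^2}{1+\zeta^2}.
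\ee
Inserting these estimates in Eq.~(\ref{Ysplit}), we find
\be
|Y|\le\sigma\zeta^2\left[\zeta^2(1+2y)+8y(1-y^2)+\frac4{1+\zeta^2}\right].
\ee
For fixed $y\in[0,1]$ the bracket is convex in $\zeta^2\in[0,1]$. At $\zeta=0$ it is at most $4+16/(3\sqrt3)<7.09$. At $\zeta=1$ it equals $3+10y-8y^3\le3+\frac{20}3\sqrt{5/12}<7.31$. Hence Eq.~(\ref{Hardy}) gives
\be\label{T3}
\frac1{s^2}\av{|Y|}\le7.31\,\kappa^2L .
\ee

Adding Eqs.~(\ref{T1}), (\ref{T2}) and (\ref{T3}), with $\kappa^2=(3+2\sqrt2)/16$, we obtain $|C(s)|\le7.64\,L$ for all $s$. Eqs.~(\ref{Larmor}) and (\ref{Gint}) then give
\be
\Pi(m)\le\frac{2L}3\left(1+\frac92\,\pi^{-1/3}\times7.64\right)\le24.5\times\frac{2L}3 .
\ee
This holds for every future null $n$. Therefore $25\,\varepsilon^2P_\gamma-P_X$ is a future causal vector or zero, which proves Eq.~(\ref{main}).

\section{Slow motion and the optimal constant}

Suppose now that $z=(t,{\bf r}(t))$ with $|\dot{\bf r}|\le\beta\le1/2$, and take $n=(1,\hat{\bf n})$. We choose units with $m=1$. In this section all constants implied by $O(\cdot)$ are absolute, $\|\cdot\|$ is the norm of $L^2(dt)$, and $T=|t-t'|$.

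Let $\tilde{\bf a}(\omega)=\int\ddot{\bf r}\,e^{i\omega t}dt$. In the dipole approximation, $M$ would be
\be\label{M0}
M_0[{\bf r}]=\iint_{t'<t}G(T)\,\ddot{\bf r}(t)\cdot\ddot{\bf r}(t')\,dt\,dt'
=\frac2{3\pi}\int_0^\infty[1-\Lambda(\omega)]\,|\tilde{\bf a}|^2d\omega\ge0 .
\ee
We will show that
\be\label{rel}
M[{\bf r}]=\big(1+O(\beta)\big)\,M_0[{\bf r}] .
\ee
We make no assumption on the size of the orbit compared with the emitted wavelengths, so the usual multipole expansion is not available.

We will use the error function
\be
{\cal E}(T)=(1+T)^{-3/2}\min(1,\beta+\beta^2T),\qquad \int_0^\infty{\cal E}\,dT=O(\beta).
\ee
Since $0\le T-s\le\beta^2T$, any kernel that is $O((1+s)^{-3/2})$ together with its derivative changes by $O({\cal E})$ when $s$ is replaced by $T$.

{\it A first estimate.} In Eq.~(\ref{C}) we now have $\zeta=O(\beta)$ and $\theta,\theta'=1+O(\beta)$. The last two terms are at least cubic, so they are $O(\beta)\,[\zeta(|a|+|a'|)/s+\zeta^2/s^2]$. By Eq.~(\ref{Hardy}) they contribute $O(\beta)L$. In the first term, $(n\cdot w)(b,b')\,d\lambda\,ds$ equals $\ddot{\bf r}\cdot\ddot{\bf r}'\,dt\,dt'$ up to $O(\beta)|\ddot{\bf r}||\ddot{\bf r}'|\,dt\,dt'$, and $G(s)=G(T)+O({\cal E})$. Young's inequality gives
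\be\label{rough}
M[{\bf r}]=M_0[{\bf r}]+O(\beta)\,\|\ddot{\bf r}\|^2 .
\ee
This does not yet imply $M\ge0$, because $1-\Lambda$ is small at high frequencies. Those frequencies need a separate treatment.

{\it Separation of the high frequencies.} Fix a smooth, even, nonnegative function $\Phi$ with compact support and unit integral. Put ${\bf r}_0=\Phi*{\bf r}$ and ${\bf h}={\bf r}-{\bf r}_0$. Then $|\dot{\bf r}_0|\le\beta$, the function ${\bf h}$ has compact support, and ${\bf h}$ and $\dot{\bf h}$ are $O(\beta)$. The Fourier transforms of $\ddot{\bf r}_0$ and ${\bf h}$ are both $O(\min(1,\omega^{-2}))\,|\tilde{\bf a}|$. By Eq.~(\ref{Lambda}),
\be\label{coerc}
\|\ddot{\bf r}_0\|^2+\|{\bf h}\|^2=O(M_0[{\bf r}]).
\ee

The worldlines $z$ and $z_0=(t,{\bf r}_0)$ coincide outside a bounded set. Hence the term $\theta$ of Eq.~(\ref{defC}) cancels in $\Delta[{\bf r}]-\Delta[{\bf r}_0]$. This difference is bounded in $s$, since only chords with an end in that set contribute. We integrate $M[{\bf r}]-M[{\bf r}_0]$ by parts twice, using Eq.~(\ref{ODE}). The boundary terms at infinity vanish, and those at $s=0$ cancel by Eq.~(\ref{first}). We obtain $\int_0^\infty J_2(s)\,(\Delta[{\bf r}]-\Delta[{\bf r}_0])\,ds/s$, that is,
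\be\label{diff}
M[{\bf r}]-M[{\bf r}_0]=\frac12\iint\left[f(z-z')\,\dot z\cdot\dot z'-f(z_0-z_0')\,\dot z_0\cdot\dot z_0'\right]dt\,dt' ,
\ee
where
\be
f(R)={\rm sgn}(R^0)\,(n\cdot R)\,H(R^2),\qquad H(s^2)=\frac{J_2(s)}{s^2}.
\ee

The function $f$ is even. The $i$-th derivative $H^{(i)}$ is $O((1+s)^{-5/2-i})$. For $R^0\ne0$, each derivative of $f$ is a sum of terms $H^{(i)}$ times a polynomial of degree at most $i+1$. It follows that, for $|{\bf R}|\le\beta T$, the function $f$ and its derivatives up to third order are $O((1+T)^{-3/2})$. It also follows that they change by $O({\cal E})$ when ${\bf R}$ is set to zero.

We expand Eq.~(\ref{diff}) in $h=(0,{\bf h})$. Below, $f$ and its derivatives $f_\mu$, $f_{\mu\nu}$ are evaluated at $z_0-z_0'$. In the term with no $\dot h$ we keep two orders in $h-h'$. In the terms containing $\dot h$ or $\dot h'$, whose coefficients are $O(\beta^2)$, we keep one order. The Taylor remainders are then $O(\beta)(|{\bf h}|^2+|{\bf h}'|^2)(1+T)^{-3/2}$. Using the symmetry $t\leftrightarrow t'$, we find
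\be
M[{\bf r}]=M[{\bf r}_0]+I_1+I_2+I_3+O(\beta)\|{\bf h}\|^2,
\ee
with
\begin{align}
I_1&=\iint\left[h^\mu f_\mu\,(\dot z_0+\dot h)\cdot\dot z_0'+f\,\dot h\cdot\dot z_0'\right]dt\,dt',\nonumber\\
I_2&=\frac12\iint\left[h^\mu(h-h')^\nu f_{\mu\nu}\,\dot z_0\cdot\dot z_0'+f\,\dot h\cdot\dot h'\right]dt\,dt',\\
I_3&=\iint h^\mu f_\mu\,(\dot z_0+\dot h)\cdot\dot h'\,dt\,dt'.\nonumber
\end{align}

{\it The terms $I_3$ and $I_2$.} In $I_3$ we integrate by parts in $t'$. The kernel $f_\mu$ has a bounded jump at $t'=t$, and its derivative is $O((1+T)^{-3/2})$ elsewhere. Since $h'$ is spatial, $(\dot z_0+\dot h)\cdot h'=O(\beta)|{\bf h}'|$. Hence $I_3=O(\beta)\|{\bf h}\|^2$.

In $I_2$ we integrate the last term by parts in both variables:
\be
\iint f\,\dot h\cdot\dot h'\,dt\,dt'=-\iint\dot z_0^\mu\dot z_0'^\nu f_{\mu\nu}\,h\cdot h'\,dt\,dt'-2H(0)\int(n\cdot\dot z_0)\,h\cdot h\,dt .
\ee
No derivative of $h$ remains. Replacing $z_0$ by the worldline at rest changes $I_2$ by $O(\beta)\|{\bf h}\|^2$. Up to this error, $I_2$ is a fixed quadratic form in ${\bf h}$.

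{\it The term $I_1$.} Integrating its last term by parts in $t$, we have
\be\label{I1}
I_1=\int\left[h^\mu(\dot z_0+\dot h)_\nu-\dot z_0^\mu h_\nu\right]{\cal B}_\mu{}^\nu\,dt,\qquad
{\cal B}_\mu{}^\nu(t)=\int f_\mu\,\dot z_0'^\nu\,dt' .
\ee
In the chord variables of $z_0$, the part $t'<t$ of ${\cal B}$ is
\be
\int_0^\infty\left[H(s^2)\,n_\mu U'^\nu-\frac{J_3(s)}{s}\,(n\cdot w)\,w_\mu U'^\nu\right]ds .
\ee
The part $t'>t$ is the analogous integral with the opposite sign.

We integrate by parts in $s$ at fixed $t$, using the primitives of $H(s^2)$ and $J_3(s)/s$ that vanish at infinity. These primitives and their derivatives are $O((1+s)^{-3/2})$. At $s=0$ we have $w=U'=u$, so the boundary terms of the two parts cancel.

By Eqs.~(\ref{rules}), the remaining integrand is linear in $b'$ and $V'/s$. Its coefficients differ by $O({\cal E})$ from their values for a charge at rest. Up to relative errors $O(\beta)$, the vectors $b'$ and $V'/s$ equal $\ddot{\bf r}_0(t')$ and $[\dot{\bf r}_0(t')-\bar{\bf v}]/T$, where $\bar{\bf v}$ is the mean velocity between $t'$ and $t$. The second vector is bounded by the average of $|\ddot{\bf r}_0|$ over that interval. For fixed $T$, both therefore have $L^2(dt)$ norm at most $\|\ddot{\bf r}_0\|$. Minkowski's inequality gives
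\be
\|{\cal B}-{\cal B}_{\rm lin}\|=O(\beta)\|\ddot{\bf r}_0\|,\qquad \|{\cal B}_{\rm lin}\|=O(\|\ddot{\bf r}_0\|),
\ee
where ${\cal B}_{\rm lin}$ is a fixed linear function of ${\bf r}_0$. By Eq.~(\ref{I1}), $I_1$ is a fixed bilinear form in ${\bf h}$ and ${\bf r}_0$, up to $O(\beta)\|{\bf h}\|\,\|\ddot{\bf r}_0\|$.

{\it Conclusion of the argument.} We apply Eq.~(\ref{rough}) to ${\bf r}_0$, collect these estimates and use Eq.~(\ref{coerc}). The result is
\be
M[{\bf r}]=q[{\bf r}]+O(\beta)\,M_0[{\bf r}],
\ee
where $q$ is a quadratic functional that does not depend on $\beta$. To identify $q$, we multiply ${\bf r}$ by a small number and let that number tend to zero. Comparison with Eq.~(\ref{rough}) shows that $q=M_0$. This proves Eq.~(\ref{rel}).

Let $\beta_0\le1/2$ be an absolute constant for which the factor $1+O(\beta)$ is at least $1/2$ when $\beta\le\beta_0$. Then $M\ge0$ for every $n$. By Eq.~(\ref{Larmor}), $\varepsilon^2P_\gamma-P_X$ is future causal or zero, which proves Eq.~(\ref{sharp}) in every frame. Restoring the mass, in the frame where the motion is slow we have the more precise statement
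\be\label{deficit}
\varepsilon^2E_\gamma-E_X=\big(1+O(\beta)\big)\,\frac{\varepsilon^2Q^2}{6\pi^2}\int_0^\infty\left[1-\Lambda(\omega/m)\right]|\tilde{\bf a}(\omega)|^2\,d\omega .
\ee

\section{Conclusions and final remarks}

We have extended the classical electrodynamics of the $X$-boson in Ref.~\cite{NLA} from uniform motion to the radiation of an arbitrarily accelerated charge. The exact formula (\ref{Larmor}) leads to the bound $E_X\le25\,\varepsilon^2E_\gamma$. For example, if $\chi_\Psi=0$ and $|\chi|\le10^{-3}$, the $X$-boson emission is at most $2.5\times10^{-5}$ of the photon emission, whatever the mass and the trajectory. The motion is treated as prescribed, so quantum recoil is not included.

For several charges, $\sqrt{E_X}$ is a seminorm of the total current. The bound then becomes $\sqrt{E_X}\le5\sum_i|\varepsilon_i|\sqrt{E_{\gamma,i}}$, where $E_{\gamma,i}$ is the Larmor energy of each charge taken alone. The pulsating sphere of the introduction shows that the photon emission of the whole system cannot replace these individual energies.

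For slow motion we found the optimal constant $1$. Eq.~(\ref{deficit}) also shows that the dipole formula gives the reduction due to the mass with a relative error $O(\beta)$, uniformly in the mass. The motion has to be slow in only one frame, so Eq.~(\ref{sharp}) covers an ultrarelativistic charge in a sufficiently weak undulator.

Two questions remain. We have not computed a numerical value of $\beta_0$. We have also not determined the optimal constant for unrestricted motion, which by our results lies between $1$ and $24.5$.

\end{document}
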